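\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,bbm,a4wide}
\usepackage{natbib}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Exact solution of a Brownian ratchet with dissociation and drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 60J65 (Primary) 60G51, 60G55, 60F05, 60F10, 92C37 (Secondary).}
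\footnotetext{\emph{Keywords and phrases.} Reflected Brownian motion, ratchet mechanism, duality, inverse subordinator, Cox process, protein translocation.}}

\begin{abstract}
\noindent
In a Brownian ratchet, molecules bind behind a Brownian particle at rate $\gamma$ per unit length and act as reflecting barriers. We allow a drift $\mu$ and let each molecule dissociate at rate $\delta$. We find the exact law of the whole system at every fixed time: the particle is distributed as an inverse subordinator, and the molecules form a Cox process. For $\delta>0$ the Laplace exponent is a nested radical. This yields a strong Law of Large Numbers with explicit speed, a Central Limit Theorem with explicit variance and rate, large deviations, and a stalling transition at $\mu=-\gamma/(2\delta)$. The formula for the speed solves a problem of Depperschmidt and Pfaffelhuber, and the formula for the variance refutes their conjectured value for $\delta=\mu=0$.
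\end{abstract}

\section{Introduction}
\label{sec:intro}

A protein threaded through a pore in a membrane slides back and forth under thermal noise. Net transport arises when molecules on one side of the membrane attach to the protein and are too large to pass through the pore. This \emph{translocation ratchet} was modelled by \citet{SPO92} and \citet{POO93}. \citet{Matlack99} found experimental evidence for it in the endoplasmic reticulum.

\citet{DP10} introduced a continuous model in which point-like molecules bind anywhere on the translocated part of the protein and stay there forever. They proved a Law of Large Numbers with an explicit speed, and a Central Limit Theorem with an unspecified variance. They conjectured a value for this variance and asked for the speed when molecules can dissociate. \citet{DG13} extended both limit theorems to a negative drift, still without dissociation.

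Dissociation changes the nature of the problem. When the molecule closest to the pore leaves, an older one takes over, so the entire configuration matters and the regeneration times used in these papers are lost. For this model \citet{DKP13} showed that the lower and upper limits of the average velocity lie between two positive constants. They left the existence of the speed open, and computed the speed of an approximating model instead.

Here we solve the model with dissociation and arbitrary constant drift. We prove a Law of Large Numbers (Theorem~\ref{T:LLN}) and a Central Limit Theorem (Theorem~\ref{T:CLT}) with explicit constants. Both follow from an exact description of the ratchet at a fixed time (Theorem~\ref{T:law}). This description also gives large deviations (Theorem~\ref{T:LD}) and the behaviour under a load which stalls the ratchet (Theorem~\ref{T:stall}).

\medskip
Section~\ref{sec:model} contains the model and the theorems, and Section~\ref{sec:appl} relates them to earlier work and to the biological setting. The tools are developed in Sections~\ref{sec:graph}, \ref{sec:fixed} and~\ref{sec:exponent}; Remark~\ref{rem:steps} gives an overview. The theorems are deduced in Section~\ref{sec:proof}.

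\section{Model and Results}
\label{sec:model}

Fix a binding rate $\gamma>0$, a dissociation rate $\delta\ge0$ and a drift $\mu\in\R$. The state at time $t$ consists of the translocated length $X_t\ge0$ and the finite set $\MM_t\subset(0,X_t]$ of positions of bound molecules. The dynamics are as follows.
\begin{enumerate}
\item[(i)] $X$ is a Brownian motion with unit variance and drift $\mu$, reflected upwards at $R_t:=\max(\{0\}\cup\MM_t)$.
\item[(ii)] A point is added to $\MM_t$ in $dr\subset(0,X_t]$ at rate $\gamma\,dr$.
\item[(iii)] Each point of $\MM_t$ is removed at rate $\delta$.
\end{enumerate}
If $X_0=x\ge0$ and $\MM_0=\emptyset$, we call this process the \emph{Brownian ratchet started in $x$}. For $\delta=\mu=0$ it is the ratchet of \citet{DP10}.

The permanent barrier at $0$ is called the \emph{wall}. In the \emph{ratchet without wall}, molecules bind on all of $(-\infty,X_t]$, the boundary is $R_t=\sup\MM_t$, and $\MM_0$ is any finite subset of $(-\infty,X_0]$. Model~I of \citet{DKP13} is the case $\mu=0$, $\MM_0=\{0\}$.

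All results are expressed through one function $\psi$ on $(0,\infty)$. If $\delta>0$, put
\begin{equation}\label{eq:F}
\kappa:=\frac\gamma\delta,\qquad b:=2\mu+\kappa,\qquad
F_\lambda(w):=\frac{\sqrt{b^2+4\lambda(2+\kappa w)}-b}{2\lambda},
\end{equation}
and define the nested radical
\begin{equation}\label{eq:psi}
\psi(\lambda):=\lim_{n\to\infty}F_\lambda\circ F_{\lambda+\delta}\circ\dots\circ F_{\lambda+n\delta}(0).
\end{equation}
The convergence is faster than geometric; see \eqref{eq:error}. If $\delta=0$, put $\alpha:=(2\gamma)^{1/3}$ and, with the Airy function $\Ai$,
\begin{equation}\label{eq:psi0}
\psi(\lambda):=\frac{2}{\mu+m(\lambda)},\qquad
m(\lambda):=-\alpha\,\frac{\Ai'(\xi)}{\Ai(\xi)},\qquad \xi=\frac{\mu^2+2\lambda}{\alpha^2}.
\end{equation}
We call the parameters \emph{ballistic} if $\delta=0$, or if $\delta>0$ and $b>0$. This always holds when $\mu\ge0$.

\begin{theorem}[Law of Large Numbers]\label{T:LLN}
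For the Brownian ratchet started in $x\ge0$ we have $X_t/t\to v$ almost surely as $t\to\infty$, where
\begin{equation}\label{eq:v}
v=\frac{\max(b,0)}{2+\kappa\psi(\delta)}\quad\text{if }\delta>0,
\qquad\qquad v=\frac{\mu+m(0)}2\quad\text{if }\delta=0 .
\end{equation}
The speed is positive exactly for ballistic parameters, and then the same limit holds for the ratchet without wall.
\end{theorem}

\begin{theorem}[Central Limit Theorem]\label{T:CLT}
Let the parameters be ballistic. If $\delta>0$, put $\psi_0:=1/v$, $\psi_n:=\psi(n\delta)$ for $n\ge1$, and
\begin{equation}\label{eq:sigma}
\sigma^2:=2v^3\sum_{n=0}^\infty\frac{\kappa^n\psi_n^2}{\prod_{j=0}^n(b+2j\delta\psi_j)} .
\end{equation}
If $\delta=0$, put $\sigma^2:=4v^2(v-\mu)/\gamma$. Then $0<\sigma^2<\infty$. For the Brownian ratchet started in $x\ge0$ there is $C=C(\gamma,\delta,\mu,x)$ with
\[
\sup_{z\in\R}\Big|\Pr\Big(\frac{X_t-vt}{\sigma\sqrt t}\le z\Big)-G(z)\Big|\le\frac C{\sqrt t},\qquad t>0,
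\]
where $G$ is the standard normal distribution function. For the ratchet without wall, $(X_t-vt)/(\sigma\sqrt t)$ converges in distribution to the same limit.
\end{theorem}

For the next statement let $K(u):=\gamma\int_0^ue^{-\delta w}\,dw$ for $u\ge0$, and $K(u):=0$ for $u<0$. A killed subordinator takes the value $\infty$ from its killing time on.

\begin{theorem}[Distribution at a fixed time]\label{T:law}
For all parameters there is a possibly killed subordinator $(S_y)_{y\ge0}$ with
\[
\E[e^{-\lambda S_y}]=e^{-y\lambda\psi(\lambda)},\qquad\lambda>0 .
\]
Fix $t>0$ and let $H_t:=\inf\{y:S_y>t\}$. Given $S$, let $\Xi_t$ be a Poisson process on $(0,H_t)$ with intensity $K(t-S_r)\,dr$. Then the Brownian ratchet started in $0$ satisfies
\[
(X_t,\MM_t)\stackrel d=(H_t,\Xi_t).
\]
In particular, at an independent exponential time of rate $\lambda$, its position is exponentially distributed with rate $\lambda\psi(\lambda)$.
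\end{theorem}

\begin{theorem}[Large deviations]\label{T:LD}
Let the parameters be ballistic, and let $(-\lambda_*,\infty)$ be the largest interval to which $\psi$ extends analytically. Then $0<\lambda_*<\infty$, and
\[
I(w):=\sup_{\lambda>-\lambda_*}\lambda\big(w\psi(\lambda)-1\big)
\]
is finite and positive for $w>0$, $w\ne v$. For the Brownian ratchet started in $x\ge0$,
\begin{align*}
\lim_{t\to\infty}t^{-1}\log\Pr(X_t\ge wt)&=-I(w),\qquad w>v,\\
\lim_{t\to\infty}t^{-1}\log\Pr(X_t<wt)&=-I(w),\qquad 0<w<v .
\end{align*}
\end{theorem}

\begin{theorem}[The stalled ratchet]\label{T:stall}
Let $\delta>0$ and consider the Brownian ratchet started in $0$. If $b=0$, then $X_t/\sqrt t$ converges in distribution to $\sigma_0|Y|$, where $Y$ is standard normal and $\sigma_0^2=2/(2+\kappa\psi(\delta))$. If $b<0$, then $X_t$ converges in distribution to an exponential variable with rate $|b|$.
\end{theorem}

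\begin{remark}[Numerical values and the conjectured variance]\label{rem:num}
For $\delta=\mu=0$ the formulas reduce to
\begin{equation}\label{eq:special}
v=\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big(\frac{3\gamma}4\Big)^{1/3},\qquad
\sigma^2=3\Big(\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big)^3\approx0.38744 .
\end{equation}
The speed is the one found by \citet{DP10}. Their Remark~2.1 conjectures $\sigma^2=1-2/\pi\approx0.36338$, which is therefore false.

As an example with dissociation, take $\gamma=\frac12$, $\delta=1$ and $\mu=0$. A few steps of \eqref{eq:psi} give $\psi(1)\approx1.3474$, $v\approx0.1870$ and $\sigma^2\approx0.756$.
\end{remark}

\begin{remark}[Main steps in the proofs]\label{rem:steps}
In Section~\ref{sec:graph} we drive all ratchets by one Brownian path and one Poisson process. The basic observation is that a ratchet at level $c$ has no molecules above $c$. As a result, the latest time at which a fresh ratchet can start at $c$ and still be above $y$ at time $t$ splits the event $\{X_t\ge y\}$ into two independent parts.

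In Section~\ref{sec:fixed} we iterate this splitting backwards in time, which produces the subordinator. The argument still works when finitely many molecules are inserted by hand. The Mecke formula then identifies the law of $\MM_t$.

In Section~\ref{sec:exponent} we use this law to compute the mean pushing exerted by the boundary. Comparing it with the mean displacement gives a closed equation for the Laplace exponent, which we solve. The limit theorems then follow from classical results for sums of independent variables.
\end{remark}

\section{Related models and applications in biology}
\label{sec:appl}

\begin{remark}[Review of earlier results]
For $\delta=0$ and $\mu\le0$, the speed in \eqref{eq:v} and the Central Limit Theorem with an unspecified variance are due to \citet{DP10} ($\mu=0$) and \citet{DG13} ($\mu<0$). The case $\delta>0$ is extension~(i) in Remark~3.1 of \citet{DP10}. Theorems~\ref{T:LLN} and~\ref{T:CLT} cover this extension as well as Model~I of \citet{DKP13}.

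Ratchets with irreversible binding of molecules of positive size have been solved in the physics literature. \citet{DCA07} computed the speed on a lattice. \citet{KM10} obtained the diffusion constant and the cumulant generating function, on the lattice and in the continuum, by an eigenvalue calculation. The constant $\sigma^2$ in \eqref{eq:special} appears in their equations (33) and (57) as the limit for small binding rates, so its value is not new. Theorem~\ref{T:CLT} proves that it is the variance of the Brownian ratchet. These calculations use closed equations for the distance to the nearest molecule, which are not available when $\delta>0$.

The encoding of molecules by a marked Poisson process is taken from \citet{DKP13}. Reading a reflected process backwards in time goes back to \citet{Loynes62} and \citet{Siegmund76}. Theorem~\ref{T:law} can be viewed as an extension of L\'evy's identity between reflected Brownian motion and the running maximum, which corresponds to $\gamma=0$.
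\end{remark}

\begin{remark}[Biological interpretation]
Suppose that $\gamma$ is proportional to the concentration of ratcheting molecules. For $\mu=0$ and $\delta>0$, Theorem~\ref{T:LLN} and the bound $\psi(\delta)\le\sqrt{2/\delta}$ from Proposition~\ref{P:sub} give
\[
\frac{\gamma}{2\delta+\gamma\sqrt{2/\delta}}\le v=\frac{\gamma}{2\delta+\gamma\psi(\delta)}\le\frac\gamma{2\delta}.
\]
Thus the speed is asymptotically linear in the concentration when $\gamma\ll\delta^{3/2}$, in contrast to the cube root in \eqref{eq:special}.

A negative drift models a load, such as the force needed to unfold the protein. When binding and unbinding are fast, the molecules are known to act through an effective force; see \citet{AM04}. Theorems~\ref{T:LLN} and~\ref{T:stall} show that at all finite rates the stalling drift is exactly $-\kappa/2$. It depends only on the equilibrium density $\kappa$ of bound molecules, whereas the speed below this load also depends on the kinetics.
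\end{remark}

\section{Graphical construction and comparison}
\label{sec:graph}

\subsection{The construction}

Let $W_t=B_t+\mu t$, $t\in\R$, where $B$ is a two-sided standard Brownian motion. Let $N$ be an independent Poisson process on $\R\times\R\times(0,\infty]$ with intensity $\gamma\,ds\,dr\,Q(d\ell)$, where $Q((h,\infty])=e^{-\delta h}$ for $h\ge0$. A point $(s,r,\ell)$ is a molecule which tries to bind at time $s$ at level $r$, and which stays for a time $\ell$ if it succeeds. Almost surely the following holds.
\begin{quote}
(G) The path $W$ is continuous, and bounded subsets of the $(s,r)$-plane contain finitely many points of $N$. For every bounded interval $J$ and every $h>0$ there are arbitrarily large $c$ such that $J\times[c,c+h]$ contains no point.
\end{quote}
The arguments of this section are deterministic and apply to every pair $(W,N)$ satisfying (G). Note that (G) is preserved when finitely many points are added to $N$.

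\begin{definition}\label{def:ratchet}
\emph{Initial data} consist of a time $u$, a wall $a\in\R$, a position $x\ge a$, and finitely many molecules in $(a,x]$ with dissociation times in $(u,\infty]$. Given a continuous path $(X_t)_{t\ge u}$, let $\MM_t$ consist of the initial molecules that have not dissociated by time $t$, together with all $r$ such that
\[
(s,r,\ell)\in N,\qquad u<s\le t<s+\ell,\qquad a<r\le X_s
\]
for some $s,\ell$. Put $R_t:=\max(\{a\}\cup\MM_t)$. We call $X$ the \emph{ratchet} with these data if
\[
X_t=x+W_t-W_u+L_t\ge R_t,\qquad t\ge u,
\]
where $L$ is continuous and non-decreasing, $L_u=0$, and $dL$ is carried by $\{t:X_t=R_t\}$. We write $X^{u,c}$ for the ratchet with $a=x=c$ started at time $u$.
\end{definition}

\begin{lemma}\label{lem:exist}
For all initial data there is exactly one ratchet.
\end{lemma}

\begin{proof}
If $R$ is constant on $[u',t)$, then Skorokhod's lemma forces
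\begin{equation}\label{eq:skor}
X_t=\max\Big\{X_{u'}+W_t-W_{u'},\ R_{u'}+\max_{u'\le w\le t}(W_t-W_w)\Big\}.
\end{equation}
Fix $J=[u,t]$ and let $\omega$ be the oscillation of $W$ on $J$. Choose $c\ge x$ such that $J\times[c,c+\omega+1]$ contains no point. Until $X$ reaches $c+\omega+1$ we have $R\le c$. So $L$ is constant while $X>c$, and therefore $X\le c+\omega$.

Hence only the initial molecules and the finitely many points in $J\times(a,c)$ matter. We call their binding and dissociation times \emph{event times}. Applying \eqref{eq:skor} between consecutive event times gives existence and uniqueness on $J$.
\end{proof}

For $u=a=0$ and no initial molecules, this construction realises the process of Section~\ref{sec:model}. By uniqueness, a ratchet may be restarted from its current state at any time. The value $X_t^{u,c}$ depends only on the increments of $W$ in $[u,t]$ and on the points with $u<s<t$ and $r>c$.

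\subsection{Comparison}

\begin{lemma}\label{lem:comp}
Let $X$ and $X'$ be ratchets started at time $u$, with walls $a\le a'$.
\begin{enumerate}
\item[(a)] Suppose that $X_u\le X_u'$, and that every initial molecule of $X$ above $a'$ is one of $X'$, with the same dissociation time. Then $X\le X'$.
\item[(b)] Suppose that $X_u=X'_u$, and that the initial molecules above $a'$ and their dissociation times agree. If $X'>a'$ on $(u,t]$, then $X=X'$ on $[u,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The relations $X\le X'$ and $\MM\cap(a',\infty)\subset\MM'$ imply $R\le R'$. They are preserved between event times by \eqref{eq:skor}, and at event times by the binding rule.

(b) Compute the boundary $\widetilde R$ of Definition~\ref{def:ratchet} from the path $X'$ and the initial data of $X$. Then $\max(\widetilde R,a')=R'$. So $X'\ge\widetilde R$, and on $(u,t]$ the equality $X'=R'$ implies $X'=\widetilde R$. Thus $X'$ is a ratchet for the data of $X$ on $[u,t]$, and uniqueness applies.
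\end{proof}

A ratchet has no molecule above its position. Part~(a) therefore gives, for every ratchet $X$,
\begin{equation}\label{eq:dom}
X_u\le c\quad\Longrightarrow\quad X_t\le X_t^{u,c}\ \text{ for all }t\ge u .
\end{equation}
In particular, a ratchet started at time $0$ in $x$ with wall $a$ satisfies
\begin{equation}\label{eq:sandwich}
X^{0,a}\le X\le X^{0,x}.
\end{equation}

\begin{remark}[Removing the wall]\label{rem:nowall}
Fix a position $x$ and finitely many initial molecules at time $0$, with independent lifetimes of law $Q$. Let $X^{[a]}$ be the corresponding ratchet with a wall $a$ below all of them and below $x$. Since $X_t^{[a]}\ge x+W_t$, Lemma~\ref{lem:comp}(b) shows that on each bounded time interval $X^{[a]}$ does not depend on $a$ once $a$ is sufficiently negative. The limit is the ratchet without wall. It coincides with $X^{[a]}$ for all times if $X^{[a]}$ never hits $a$.
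\end{remark}

\subsection{Latest starting times}

\begin{lemma}\label{lem:left}
For fixed $t$ and $c$, the map $u\mapsto X_t^{u,c}$ is non-increasing and left-continuous on $(-\infty,t]$.
\end{lemma}

\begin{proof}
Monotonicity follows from Lemma~\ref{lem:comp}(a). Let $u_n\uparrow u$, and write $X^n:=X^{u_n,c}$ and $X:=X^{u,c}$. On $[u,t]$ the paths $X^n$ decrease in $n$ and dominate $X$. All of them lie below $X^1$, so only finitely many points of $N$ are relevant. For large $n$ none of these has its time coordinate in $(u_n,u)$. By \eqref{eq:skor}, $X_u^n\to c$, and so for large $n$ the ratchet $X^n$ has no molecule at time $u$.

Now proceed through the finitely many event times in $(u,t]$. Suppose that at one of them the positions converge and the molecules agree for large $n$. By \eqref{eq:skor} the positions converge up to the next event time $s$. If a point tries to bind there at a level $r\le X_s$, it binds to all $X^n$. If $r>X_s$, it does not bind to $X^n$ for large $n$. So the molecules again agree for large $n$, and the claim follows by induction.
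\end{proof}

For $c<y$ define the \emph{latest starting time}
\[
\theta(t;c,y):=\sup\{u\le t:X_t^{u,c}\ge y\},\qquad\sup\emptyset:=-\infty .
\]
By Lemma~\ref{lem:left}, for $u\le t$,
\begin{equation}\label{eq:theta}
\theta(t;c,y)\ge u\quad\Longleftrightarrow\quad X_t^{u,c}\ge y .
\end{equation}

\begin{lemma}[Splitting]\label{lem:split}
Let $X=X^{0,0}$, $t\ge0$, $0\le c<y$ and $\theta=\theta(t;c,y)$. Then $X_t\ge y$ if and only if $\theta\ge0$ and $X_\theta\ge c$. In that case $X\ge c$ on $[\theta,t]$.
\end{lemma}

\begin{proof}
Let $X_t\ge y$, and let $g$ be the last time in $[0,t]$ with $X_g=c$. By \eqref{eq:dom} we have $X_t^{g,c}\ge y$, so $\theta\ge g\ge0$. Moreover $X\ge c$ on $[g,t]$.

Conversely, let $\theta\ge0$ and $X_\theta\ge c$. By \eqref{eq:theta}, $X_t^{\theta,c}\ge y$. If $X_u^{\theta,c}=c$ for some $u\in(\theta,t]$, then \eqref{eq:dom} would give $X_t^{u,c}\ge y$, contradicting the definition of $\theta$. So $X^{\theta,c}>c$ on $(\theta,t]$. By Lemma~\ref{lem:comp}(b), $X^{\theta,c}$ agrees on $[\theta,t]$ with the ratchet started at time $\theta$ in $c$, with wall $0$ and no molecules. By Lemma~\ref{lem:comp}(a) the latter lies below $X$. Hence $X_t\ge y$.
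\end{proof}

\section{The Brownian ratchet at fixed times}
\label{sec:fixed}

In this section and the next, $X=X^{0,0}$. We write $\tau$ for an exponential time with rate $\lambda>0$, independent of everything else.

\subsection{Duality}

For $y>0$ let $\nu_y$ be the law of $-\theta(0;0,y)$ on $[0,\infty]$. By \eqref{eq:theta} and the invariance of the noise under shifts in time and space, $t-\theta(t;c,c+y)$ has law $\nu_y$ for all $t$ and $c$, and
\begin{equation}\label{eq:nu}
\nu_y([0,h])=\Pr(X_h\ge y),\qquad h\ge0 .
\end{equation}

\begin{proposition}\label{P:dual}
Let $0=r_0<r_1<\dots<r_k$ and $s_1,\dots,s_k>0$. Let $X^+$ be the ratchet $X^{0,0}$ obtained after adding the points $(s_i,r_i,\infty)$, $1\le i\le k$, to $N$. Then
\[
\Pr\big(X^+_{s_i}\ge r_i\text{ for }1\le i\le k\big)
=\Pr\big(T_0+\dots+T_{i-1}\le s_i\text{ for }1\le i\le k\big),
\]
where $T_0,\dots,T_{k-1}$ are independent and $T_i$ has law $\nu_{r_{i+1}-r_i}$.
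\end{proposition}

\begin{proof}
Using the original process $N$, define $u_k:=s_k$ and, downwards in $i$,
\[
\theta_i:=\theta(u_{i+1};r_i,r_{i+1})\quad(0\le i<k),\qquad u_i:=s_i\wedge\theta_i\quad(1\le i<k),
\]
with $\theta_i:=-\infty$ if $u_{i+1}=-\infty$. Adding the $k$ points does not change $\theta_i$. Indeed, those with index $j\le i$ are not above $r_i$, and those with $j>i$ have $s_j\ge u_j\ge u_{i+1}$. We may therefore use $\theta_i$ when applying Lemma~\ref{lem:split} to $X^+$.

Let $A_i:=\{X^+_{s_j}\ge r_j\text{ for all }j\ge i\}$. We claim that, for $1\le i\le k$,
\begin{equation}\label{eq:claim}
A_i=\{u_i\ge0,\ X^+_{u_i}\ge r_i\},\qquad\text{and on this event }X^+\ge r_i\text{ on }[u_i,\infty).
\end{equation}
If $X^+_{s_i}\ge r_i$, then the $i$th added point binds and never leaves, so $X^+\ge r_i$ on $[s_i,\infty)$. This proves \eqref{eq:claim} for $i=k$.

Assume \eqref{eq:claim} for $i+1$, where $0\le i<k$. Lemma~\ref{lem:split} gives
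\begin{equation}\label{eq:step}
A_{i+1}=\{\theta_i\ge0,\ X^+_{\theta_i}\ge r_i\},
\end{equation}
and on this event $X^+\ge r_i$ on $[\theta_i,\infty)$. For $i\ge1$, the event $A_i$ thus requires $\theta_i\ge0$ and $X^+\ge r_i$ at the two times $\theta_i$ and $s_i$. If the inequality holds at either of these times, it holds at all later times. It therefore suffices to impose it at the earlier time $u_i$, which proves \eqref{eq:claim}. For $i=0$, \eqref{eq:step} reads $A_1=\{\theta_0\ge0\}$.

On $\{u_{i+1}>-\infty\}$ put $T_i:=u_{i+1}-\theta_i$. On the complement let $T_i$ be an independent variable with law $\nu_{r_{i+1}-r_i}$. The recursion gives
\[
\theta_0=\min_{1\le i\le k}\big(s_i-T_0-\dots-T_{i-1}\big).
\]
It remains to find the joint law of the $T_i$. Reveal the increments of $W$ and the points of $N$ backwards in time, starting from $\max_i s_i$; each point is revealed, with its mark $\ell$, at its time coordinate $s$. By \eqref{eq:theta} and induction, all $\theta_i$ and $u_i$ are stopping times for this exploration. The variables $T_{i+1},\dots,T_{k-1}$ are known when it reaches $u_{i+1}$. On $\{u_{i+1}>-\infty\}$, the strong Markov property of Brownian motion and of the Poisson process shows that the noise before $u_{i+1}$, shifted by $u_{i+1}$, is independent of what has been revealed. It is distributed as the noise before time $0$. So $T_i$ has law $\nu_{r_{i+1}-r_i}$ and is independent of $T_{i+1},\dots,T_{k-1}$.
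\end{proof}

\begin{proposition}\label{P:sub}
There is a possibly killed subordinator $S$ with zero drift such that
\begin{equation}\label{eq:duality}
\Pr(X_t\ge y)=\Pr(S_y\le t),\qquad t,y\ge0 .
\end{equation}
Its Laplace exponent $\Phi$ satisfies $0<\Phi(\lambda)\le\sqrt{\mu^2+2\lambda}-\mu$ for $\lambda>0$, and $X_\tau$ is exponential with rate $\Phi(\lambda)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:dual} with $k=2$ and $s_1=s_2=t$. Points added at time $t$ do not affect $X_t$, so \eqref{eq:nu} gives $\nu_{r_2}=\nu_{r_1}*\nu_{r_2-r_1}$. Hence
\[
y\mapsto\int e^{-\lambda h}\,\nu_y(dh)=\Pr(X_\tau\ge y)
\]
is multiplicative. Now $X_t\ge\max_{0\le w\le t}(W_t-W_w)$, and at time $\tau$ the right-hand side is exponential with rate $\sqrt{\mu^2+2\lambda}-\mu$. Since also $X_\tau<\infty$, we obtain $\Pr(X_\tau\ge y)=e^{-y\Phi(\lambda)}$ with the stated bounds.

Thus $(\nu_y)$ is a weakly continuous convolution semigroup, and it belongs to a possibly killed subordinator. The drift of this subordinator is $\lim_{\lambda\to\infty}\Phi(\lambda)/\lambda=0$.
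\end{proof}

\subsection{The bound molecules}

Define $H_t$ and $\Xi_t$ from this subordinator as in Theorem~\ref{T:law}.

\begin{proposition}\label{P:cox}
For every $t>0$ we have $(X_t,\MM_t)\stackrel d=(H_t,\Xi_t)$.
\end{proposition}

\begin{proof}
We use the multivariate Mecke formula \citep[Chapter~4]{LP17}. If $N$ has intensity $\eta$ and $f\ge0$ is measurable, it states that
\[
\E\sum_{p_1,\dots,p_k\in N\text{ distinct}}f(p_1,\dots,p_k,N)
=\int\E f\big(p_1,\dots,p_k,N\cup\{p_1,\dots,p_k\}\big)\,\eta^{\otimes k}(dp).
\]
Fix $y\ge0$ and a bounded Borel set $A\subset(0,\infty)$, and let $M:=|\MM_t\cap A|$. A point $(s,r,\ell)$ with $\ell>t-s$ acts on $[0,t]$ like one with $\ell=\infty$. Therefore, with $X^+$ as in Proposition~\ref{P:dual},
\[
\E\Big[\binom Mk;X_t\ge y\Big]
=\int_{\substack{r\in A^k\\ r_1<\dots<r_k}}\int_{(0,t)^k}
\Pr\big(X^+_{s_i}\ge r_i\ \forall i,\ X_t^+\ge y\big)\prod_{i=1}^k\gamma e^{-\delta(t-s_i)}\,ds\,dr .
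\]
The probability in the integrand equals $\Pr(S_{r_i}\le s_i\ \forall i,\ S_y\le t)$. For $y>r_k$ this is Proposition~\ref{P:dual} with the further point $(t,y,\infty)$. For $y\le r_k$ the condition involving $y$ is redundant in both events, and the proposition applies directly.

For fixed $y$, the events $\{S_y\le t\}$ and $\{H_t\ge y\}$ agree almost surely. Integration over $s$ thus gives
\[
\E\Big[\binom Mk;X_t\ge y\Big]=\frac1{k!}\,\E\Big[\Big(\int_AK(t-S_r)\,dr\Big)^k;H_t\ge y\Big].
\]
For $k=0$ this is \eqref{eq:duality}. The right-hand side is at most $(\gamma t|A|)^k/k!$, so we may sum with alternating signs:
\[
\Pr(\MM_t\cap A=\emptyset,\ X_t\ge y)=\E\Big[e^{-\int_AK(t-S_r)\,dr};H_t\ge y\Big]
=\Pr(\Xi_t\cap A=\emptyset,\ H_t\ge y).
\]
The law of a simple point process is determined by its void probabilities \citep[Chapter~6]{LP17}. Applying this conditionally on $\{X_t\ge y\}$ and on $\{H_t\ge y\}$, for each $y$, completes the proof.
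\end{proof}

\section{The Laplace exponent}
\label{sec:exponent}

Let $\Pi$ be the L\'evy measure of $S$, where killing counts as a jump of size $\infty$, and put $\overline\Pi(u):=\Pi((u,\infty])$. In this section $\psi$ denotes the function
\begin{equation}\label{eq:LT}
\psi(\lambda)=\frac{\Phi(\lambda)}\lambda=\int_0^\infty e^{-\lambda u}\,\overline\Pi(u)\,du .
\end{equation}
The second equality holds because $S$ has no drift; see \citet[Chapter~III]{Bertoin96}. Proposition~\ref{P:solve} will show that this is the function defined in Section~\ref{sec:model}.

\subsection{A closed equation}

Write $Z_t:=X_t-R_t$ for the distance to the boundary.

\begin{lemma}\label{lem:gap}
For $\lambda>0$,
\[
\lim_{\varepsilon\downarrow0}\frac{\Pr(Z_\tau\le\varepsilon)}\varepsilon
=\lambda\psi(\lambda)+\frac1{\psi(\lambda)}\int_0^\infty e^{-\lambda u}K(u)\overline\Pi(u)\,du .
\]
\end{lemma}

\begin{proof}
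By Proposition~\ref{P:cox},
\[
\Pr(Z_\tau\le\varepsilon)=\Pr(H_\tau\le\varepsilon)
+\E\Big[1-\exp\Big(-\int_{H_\tau-\varepsilon}^{H_\tau}K(\tau-S_r)\,dr\Big);H_\tau>\varepsilon\Big].
\]
Here $H_\tau$ is exponential with rate $\Phi(\lambda)$, and $K(\tau-S_r)\le\gamma\tau$. By dominated convergence the limit in the lemma is $\Phi(\lambda)+\E[K(\tau-S_{H_\tau-})]$.

For measurable $f\ge0$, the compensation formula for the jumps of $S$ gives
\begin{align*}
\E\sum_{y>0}f(\tau-S_{y-})\ind{S_{y-}\le\tau<S_y}
&=\int_0^\infty\E\big[f(\tau-S_y)\overline\Pi(\tau-S_y);S_y\le\tau\big]\,dy\\
&=\frac{\lambda}{\Phi(\lambda)}\int_0^\infty e^{-\lambda u}f(u)\overline\Pi(u)\,du .
\end{align*}
Only $y=H_\tau$ can contribute to the sum. For $f=1$ the right-hand side equals $1$ by \eqref{eq:LT}, so this term is almost surely present. Now take $f=K$.
\end{proof}

\begin{proposition}\label{P:eq}
For $\lambda>0$,
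\begin{equation}\label{eq:master}
\lambda\psi(\lambda)^2+2\mu\psi(\lambda)+\int_0^\infty e^{-\lambda u}K(u)\overline\Pi(u)\,du=2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f(z):=((\varepsilon-z)^+)^2/(2\varepsilon)$ for $z\ge0$. Then $0\le f\le\varepsilon/2$, $f'(0)=-1$, $|f'|\le\mathbbm 1_{[0,\varepsilon]}$, and $f''=\varepsilon^{-1}\mathbbm 1_{[0,\varepsilon]}$ almost everywhere. We have $Z=W+L-R$, where $R$ is piecewise constant and $dL$ is carried by $\{Z=0\}$. It\^o's formula for $e^{-\lambda t}f(Z_t)$ yields
\begin{align*}
\int_0^\infty e^{-\lambda t}\,dL_t
&=f(0)+\int_0^\infty e^{-\lambda t}\big(\tfrac12f''+\mu f'-\lambda f\big)(Z_t)\,dt\\
&\quad+\int_0^\infty e^{-\lambda t}f'(Z_t)\,dB_t+\sum_{t>0}e^{-\lambda t}\big(f(Z_t)-f(Z_{t-})\big).
\end{align*}
The left-hand side has mean $\E[L_\tau]$, and the stochastic integral has mean zero. Each molecule causes at most two jumps of $R$, neither of them before it binds, and molecules bind at total rate $\gamma X_t$. So the sum of the absolute values of the jump terms has mean at most
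\[
\varepsilon\gamma\int_0^\infty e^{-\lambda t}\,\E[X_t]\,dt=\frac{\varepsilon\gamma}{\lambda\Phi(\lambda)} .
\]
Since $\Pr(Z_\tau\le\varepsilon)=O(\varepsilon)$ by Lemma~\ref{lem:gap}, we obtain
\[
\E[L_\tau]=\frac1{2\lambda\varepsilon}\Pr(Z_\tau\le\varepsilon)+O(\varepsilon).
\]
On the other hand, $\E[L_\tau]=\E[X_\tau]-\E[W_\tau]=1/(\lambda\psi(\lambda))-\mu/\lambda$. Let $\varepsilon\downarrow0$, insert Lemma~\ref{lem:gap}, and multiply by $2\lambda\psi(\lambda)$.
\end{proof}

\subsection{Solution of the equation}

\begin{proposition}\label{P:solve}
The function \eqref{eq:LT} is given by \eqref{eq:psi} if $\delta>0$, and by \eqref{eq:psi0} if $\delta=0$.
\end{proposition}

\begin{proof}
For $\delta>0$ we have $K(u)=\kappa(1-e^{-\delta u})$, and \eqref{eq:master} becomes
\begin{equation}\label{eq:diff}
\lambda\psi(\lambda)^2+b\,\psi(\lambda)=2+\kappa\psi(\lambda+\delta).
\end{equation}
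As $\psi>0$, this says that $\psi(\lambda)=F_\lambda(\psi(\lambda+\delta))$. The map $F_\lambda$ sends $[0,\infty)$ into itself, and $0<F_\lambda'\le\kappa/\sqrt{b^2+8\lambda}$. Since $\psi$ is decreasing,
\begin{equation}\label{eq:error}
0\le\psi(\lambda)-F_\lambda\circ\dots\circ F_{\lambda+n\delta}(0)
\le\psi(\lambda)\prod_{j=0}^n\frac\kappa{\sqrt{b^2+8(\lambda+j\delta)}}\xrightarrow{n\to\infty}0 .
\end{equation}

For $\delta=0$ we have $K(u)=\gamma u$, and \eqref{eq:master} becomes
\begin{equation}\label{eq:ode}
\lambda\psi(\lambda)^2+2\mu\psi(\lambda)-\gamma\psi'(\lambda)=2 .
\end{equation}
So $q:=2/\psi-\mu$ satisfies $\gamma q'=q^2-\mu^2-2\lambda$. In the variable $\xi=(\mu^2+2\lambda)/\alpha^2$, define a positive function $w$ by $w'/w=-q/\alpha$. Then $w''=\xi w$. Since $\psi(\lambda)\to0$ as $\lambda\to\infty$, the function $q$ is eventually positive, so $w$ is bounded at infinity. Hence $w$ is a multiple of $\Ai$, and $q=m$.
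\end{proof}

\subsection{Moments of the subordinator}

Let $-\lambda_*\in[-\infty,0]$ be the abscissa of convergence of the integral in \eqref{eq:LT}, and use this integral to define $\psi$ on $(-\lambda_*,\infty)$. Equations \eqref{eq:diff} and \eqref{eq:ode} extend to this interval by analyticity.

We use Landau's theorem \citep[Chapter~II, Theorem~5b]{Widder41}: the Laplace transform of a non-negative function has a singularity at its abscissa of convergence, if the latter is finite. In particular, $\lambda_*$ has the same meaning as in Theorem~\ref{T:LD}.

\begin{proposition}\label{P:mom}
For ballistic parameters we have $0<\lambda_*<\infty$ and $v>0$, and $S$ is not killed. Moreover, with $v$ and $\sigma^2$ as in Theorems~\ref{T:LLN} and~\ref{T:CLT},
\[
\E[S_1]=\frac1v,\qquad\Var[S_1]=\frac{\sigma^2}{v^3}\in(0,\infty).
\]
\end{proposition}

\begin{proof}
First let $\delta>0$ and $b>0$. The function
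\[
D(\lambda):=b^2+4\lambda\big(2+\kappa\psi(\lambda+\delta)\big)
\]
is analytic on $(-\lambda_*-\delta,\infty)$. It is strictly increasing on $(-\lambda_*-\delta,0]$ and positive on $[0,\infty)$. By \eqref{eq:diff}, $D=(b+2\lambda\psi)^2\ge0$ on $(-\lambda_*,\infty)$. Hence $\lambda_*\le b^2/8$, and $D>0$ on $(-\lambda_*,\infty)$. By continuity $b+2\lambda\psi=\sqrt D$ there, that is,
\[
\psi(\lambda)=\frac{2\,(2+\kappa\psi(\lambda+\delta))}{b+\sqrt{D(\lambda)}} .
\]
If $D(-\lambda_*)>0$, this formula would continue $\psi$ analytically across $-\lambda_*$, contrary to Landau's theorem. So $D(-\lambda_*)=0$. As $D(0)=b^2>0$, we conclude that $\lambda_*>0$.

Next let $\delta=0$. The function $m$ is analytic on $(\lambda_1,\infty)$, where $\lambda_1<0$ corresponds to the largest zero of $\Ai$, and $m(\lambda)\to-\infty$ as $\lambda\downarrow\lambda_1$. The identity $\Ai'(\xi)^2-\xi\Ai(\xi)^2=\int_\xi^\infty\Ai^2$ gives
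\[
\gamma m'(\lambda)=m(\lambda)^2-\mu^2-2\lambda>0,\qquad\lambda>\lambda_1 .
\]
Since $m(0)>0$, it follows that $m(0)>|\mu|$. So $\mu+m$ has exactly one zero in $(\lambda_1,\infty)$, and this zero is negative. By \eqref{eq:psi0} and Landau's theorem it equals $-\lambda_*$.

In both cases $\psi$ is finite near $0$. Thus $S$ is not killed, $\E[S_1]=\psi(0)$, and $\Var[S_1]=-2\psi'(0)\in(0,\infty)$. Setting $\lambda=0$ in \eqref{eq:diff} or \eqref{eq:psi0} gives $\psi(0)=1/v$.

For $\delta=0$, equation \eqref{eq:ode} gives $-\psi'(0)=2(v-\mu)/(\gamma v)$, as required. For $\delta>0$, differentiating \eqref{eq:diff} gives
\[
-\psi'(\lambda)=\frac{\psi(\lambda)^2-\kappa\psi'(\lambda+\delta)}{b+2\lambda\psi(\lambda)} .
\]
Iterating this along $\lambda=0,\delta,2\delta,\dots$ yields the series in \eqref{eq:sigma}. The remainder tends to zero because $|\psi'(n\delta)|\le|\psi'(0)|$ and $b+2j\delta\psi_j\ge\sqrt{b^2+8j\delta}$.
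\end{proof}

\section{Proofs of Theorems~\ref{T:LLN}--\ref{T:stall}}
\label{sec:proof}

Theorem~\ref{T:law} is the combination of Propositions~\ref{P:sub}, \ref{P:cox} and~\ref{P:solve}. For the other theorems, note that $X^{0,c}$ has the law of $c+X^{0,0}$. By \eqref{eq:sandwich} and \eqref{eq:duality}, the ratchet started in $x$ therefore satisfies
\begin{equation}\label{eq:twosided}
\Pr(S_y\le t)\le\Pr(X_t\ge y)\le\Pr(S_{y-x}\le t),\qquad y\ge x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:LD}]
By Proposition~\ref{P:mom}, $0<\lambda_*<\infty$. We have $\log\E[e^{-\lambda S_1}]=-\lambda\psi(\lambda)$ for $\lambda>-\lambda_*$, and the expectation is infinite for $\lambda<-\lambda_*$. So the Cram\'er transform of $S_1$ is
\[
\Lambda^*(p)=\sup_{\lambda>-\lambda_*}\lambda\big(\psi(\lambda)-p\big).
\]
It is finite for all $p>0$ because $\psi(\lambda)\to0$ as $\lambda\to\infty$. Being convex, it is continuous on $(0,\infty)$. It is positive for $p\ne\psi(0)=1/v$, as one sees by taking $\lambda$ near $0$.

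Cram\'er's theorem \citep[Theorem~2.2.3]{DZ98} now gives
\begin{align*}
y^{-1}\log\Pr(S_y\le py)&\to-\Lambda^*(p),\qquad 0<p<1/v,\\
y^{-1}\log\Pr(S_y>py)&\to-\Lambda^*(p),\qquad p>1/v,
\end{align*}
as $y\to\infty$ through the integers. Since $S$ is monotone and $\Lambda^*$ is continuous, the same holds for real $y$, and with $p$ replaced by any $p_y\to p$. Apply this to \eqref{eq:twosided} with $y=wt$, and use $I(w)=w\Lambda^*(1/w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LLN}]
For ballistic parameters, Theorem~\ref{T:LD} and the Borel--Cantelli lemma give $X_n/n\to v$ almost surely along the integers. If $\delta>0$ and $b\le0$, then $\psi(\lambda)\ge\sqrt{2/\lambda}$ by \eqref{eq:diff}. Given $\varepsilon>0$, choose $\lambda>0$ with $\varepsilon\psi(\lambda)>1$. Then
\[
\Pr(X_n\ge x+\varepsilon n)\le\Pr(S_{\varepsilon n}\le n)\le e^{-n\lambda(\varepsilon\psi(\lambda)-1)}
\]
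is summable, so $X_n/n\to0$ almost surely. In either case $L_n/n\to v-\mu$. As $L$ is non-decreasing, $L_t/t\to v-\mu$, and therefore $X_t/t\to v$.

Now consider the ratchet without wall, with ballistic parameters. In the notation of Remark~\ref{rem:nowall} we have $X^{[a]}\ge\max(x+W,X^{0,a})$. So for every $t_0>0$,
\[
\Pr\big(X^{[a]}\text{ hits }a\big)\le\Pr\Big(x+\min_{0\le t\le t_0}W_t\le a\Big)
+\Pr\big(X_t^{0,0}=0\text{ for some }t\ge t_0\big).
\]
Let $a\to-\infty$ and then $t_0\to\infty$. Since $X^{0,0}_t\to\infty$ almost surely, we obtain
\begin{equation}\label{eq:couple}
\lim_{a\to-\infty}\Pr\big(X_t=X_t^{[a]}\text{ for all }t\ge0\big)=1 .
\end{equation}
By \eqref{eq:sandwich}, each $X^{[a]}$ has speed $v$ almost surely. Hence so does $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CLT}]
The assertion $0<\sigma^2<\infty$ is contained in Proposition~\ref{P:mom}. It suffices to consider $t\ge2/v$. First let $x=0$. For $|z|\le v\sqrt t/(2\sigma)$ put $y:=vt+z\sigma\sqrt t$, so that $y\in[vt/2,3vt/2]$.

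The variable $S_y$ is a sum of $\lceil y\rceil$ independent copies of $S_{y/\lceil y\rceil}$, where $y/\lceil y\rceil\in[\frac12,1]$. The variances of these summands are bounded below and their third moments are bounded above, uniformly in $y$. Since $\E[S_y]=y/v$ and $\Var[S_y]=y\sigma^2/v^3$, the Berry--Esseen theorem gives
\[
\Pr(X_t\ge y)=\Pr(S_y\le t)=G\big(-z\sqrt{vt/y}\,\big)+O(t^{-1/2}),
\]
uniformly in $z$. We have $\sqrt{vt/y}\ge\sqrt{2/3}$ and $|\sqrt{vt/y}-1|=O(|z|t^{-1/2})$. By the mean value theorem,
\[
\big|G\big(-z\sqrt{vt/y}\,\big)-G(-z)\big|=O\big(z^2e^{-z^2/3}\,t^{-1/2}\big)=O(t^{-1/2}).
\]
This proves the bound for $|z|\le v\sqrt t/(2\sigma)$. At the two endpoints of this range the Gaussian tails are $O(t^{-1/2})$, so monotonicity extends the bound to all $z$.

By \eqref{eq:sandwich}, starting in $x>0$ shifts $z$ by at most $x/(\sigma\sqrt t)$, which changes only the constant. For the same reason each $X^{[a]}$ satisfies the Central Limit Theorem, and \eqref{eq:couple} transfers it to the ratchet without wall.
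\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stall}]
By \eqref{eq:diff},
\[
\Phi(\lambda)=\tfrac12\Big(\sqrt{b^2+4\lambda(2+\kappa\psi(\lambda+\delta))}-b\Big),\qquad\lambda>0 .
\]
If $b<0$, then $\Phi(0+)=|b|$, and so $\Pr(X_t\ge y)\to\Pr(S_y<\infty)=e^{-|b|y}$.

If $b=0$, then $\sqrt t\,\Phi(\lambda/t)\to\sqrt{2\lambda}/\sigma_0$. Hence, for $y>0$, the variable $S_{y\sqrt t}/t$ converges in distribution to the hitting time of $y/\sigma_0$ by a standard Brownian motion. By the reflection principle,
\[
\Pr(X_t\ge y\sqrt t)=\Pr(S_{y\sqrt t}\le t)\longrightarrow\Pr(\sigma_0|Y|\ge y).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ambj\"ornsson and Metzler(2004)]{AM04}
Ambj\"ornsson, T. and R. Metzler (2004).
Chaperone-assisted translocation.
\emph{Phys. Biol.} 1, 77--88.

\bibitem[Bertoin(1996)]{Bertoin96}
Bertoin, J. (1996).
\emph{L\'evy Processes}. Cambridge University Press.

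\bibitem[Dembo and Zeitouni(1998)]{DZ98}
Dembo, A. and O. Zeitouni (1998).
\emph{Large Deviations Techniques and Applications} (2nd ed.). Springer.

\bibitem[Depperschmidt and G\"otz(2013)]{DG13}
Depperschmidt, A. and S. G\"otz (2013).
Asymptotic properties of certain diffusion ratchets with locally negative drift.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10, 157--190.

\bibitem[Depperschmidt et~al.(2013)]{DKP13}
Depperschmidt, A., N. Ketterer, and P. Pfaffelhuber (2013).
A Brownian ratchet for protein translocation including dissociation of ratcheting sites.
\emph{J. Math. Biol.} 66, 505--534. arXiv:1107.5219.

\bibitem[Depperschmidt and Pfaffelhuber(2010)]{DP10}
Depperschmidt, A. and P. Pfaffelhuber (2010).
Asymptotics of a Brownian ratchet for protein translocation.
\emph{Stochastic Process. Appl.} 120, 901--925. arXiv:0904.2276.

\bibitem[D'Orsogna et~al.(2007)]{DCA07}
D'Orsogna, M.~R., T. Chou, and T. Antal (2007).
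Exact steady-state velocity of ratchets driven by random sequential adsorption.
\emph{J. Phys. A} 40, 5575--5584.

\bibitem[Krapivsky and Mallick(2010)]{KM10}
Krapivsky, P.~L. and K. Mallick (2010).
Fluctuations in polymer translocation.
\emph{J. Stat. Mech.}, P07007. arXiv:1005.3626.

\bibitem[Last and Penrose(2017)]{LP17}
Last, G. and M. Penrose (2017).
\emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Loynes(1962)]{Loynes62}
Loynes, R.~M. (1962).
The stability of a queue with non-independent inter-arrival and service times.
\emph{Proc. Cambridge Philos. Soc.} 58, 497--520.

\bibitem[Matlack et~al.(1999)]{Matlack99}
Matlack, K.~E.~S., B. Misselwitz, K. Plath, and T.~A. Rapoport (1999).
BiP acts as a molecular ratchet during posttranslational transport of prepro-$\alpha$ factor across the ER membrane.
\emph{Cell} 97, 553--564.

\bibitem[Peskin et~al.(1993)]{POO93}
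Peskin, C.~S., G.~M. Odell, and G.~F. Oster (1993).
Cellular motions and thermal fluctuations: the Brownian ratchet.
\emph{Biophys. J.} 65, 316--324.

\bibitem[Siegmund(1976)]{Siegmund76}
Siegmund, D. (1976).
The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes.
\emph{Ann. Probab.} 4, 914--924.

\bibitem[Simon et~al.(1992)]{SPO92}
Simon, S.~M., C.~S. Peskin, and G.~F. Oster (1992).
What drives the translocation of proteins?
\emph{Proc. Natl. Acad. Sci. USA} 89, 3770--3774.

\bibitem[Widder(1941)]{Widder41}
Widder, D.~V. (1941).
\emph{The Laplace Transform}. Princeton University Press.

\end{thebibliography}

\end{document}
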